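\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Complete Spin Control and Purification of Orbital Feshbach Molecules\\ with Magnetic Field Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two fermionic two-electron atoms in the clock states $^1$S$_0$ and $^3$P$_0$ can form a weakly bound orbital molecule with a large space of nuclear-spin states, fifteen in the case of $^{173}$Yb. Coherent Raman transfer between two of these states has been demonstrated, in samples dominated by unpaired atoms that appear to limit the molecular lifetime.\par
In this theoretical paper we prove that a uniform, time-dependent magnetic field can realize every unitary operation on the nuclear-spin states of an orbital molecule, while leaving the unpaired atoms exactly unchanged. The number of pulses is bounded in terms of the nuclear spin alone. An error $\epsilon$, including dissociation and motional excitation, is reached in a time of order $\ln(1/\epsilon)\ln\ln(1/\epsilon)$. The proof requires only SU($N$) symmetry, a spectral gap $\Delta$ and a nonzero second-order shift of the binding energy with the field. We also show that a single pulse of duration $T$, which needs no knowledge of the binding energy, inverts the molecular spin relative to that of the atoms and so allows the sample to be purified. For $^{173}$Yb its infidelity is at most $(77/\Delta T)^2$ when $\Delta T\geq500$. This is below $0.4\%$ for a pulse of 0.9 G and 10 ms at the gap estimated for a deep lattice.
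\end{abstract}

\maketitle

\section{Introduction}

Many uses of ultracold molecules, from quantum simulation to precision measurement, depend on preparing pure samples and controlling their internal state \cite{carr}. Molecules of two-electron atoms are attractive in this respect because their narrow transitions can serve as molecular clocks \cite{borkowski,kondov}. With fermionic isotopes they also carry a large nuclear spin, on which the interatomic forces depend so weakly that an SU($N$) symmetry emerges \cite{gorshkov}.

In $^{173}$Yb, the exchange interaction between a $^1$S$_0$ and a $^3$P$_0$ atom \cite{scazza,cappellini14} supports a very shallow bound state and gives rise to an Orbital Feshbach Resonance (OFR) \cite{zhang,pagano,hofer}. Cappellini \textit{et al.} \cite{source} associated these orbital molecules coherently in an optical lattice and drove Raman oscillations between two of their fifteen nuclear-spin states. Their samples held a few thousand molecules among about $5\times10^4$ atoms. They attributed the 77 ms lifetime in a two-dimensional gas to atom--molecule collisions, and identified purification as an open problem: the binding energy is too small for ordinary resonant light to tell atoms from molecules. Clock-line association has since been extended to a more deeply bound dimer of $^{171}$Yb \cite{bettermann}. We know of no scheme for the complete spin control of orbital molecules, or for their purification.

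Related questions have been studied in other systems. Universal control of the nuclear spin of a \textit{single} two-electron atom has been designed \cite{omanakuttan,krondorfer,fast}, and selective SU($N$) rotations have been demonstrated \cite{ahmed}. These methods need light, since a magnetic field only rotates a single spin. Exchange between the two orbitals has been proposed for two-qubit gates \cite{gate}. Closest to our approach, D'Alessandro showed that two exchange-coupled spins $1/2$, or two spins $1$, with different gyromagnetic ratios are controllable by a common field \cite{dalessandro}. Those models are finite-dimensional, so dissociation does not arise, and they place no condition on spectator atoms. Finally, alkali molecules have been separated from atoms through their different magnetic moment \cite{jochim}, and by a selective spin transfer followed by resonant light \cite{thalhammer}. Our purification combines these two ideas.

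Here we extend the two-state manipulation of Ref.~\cite{source} to arbitrary unitary operations on all the molecular spin states, with no effect on the unpaired atoms, and we give an explicit purification pulse. The results are theorems on the full two-body dynamics, and no experiment or simulation is reported. Section II introduces the model. Section III bounds the response of a molecule to one pulse. Section IV proves complete control, Section V treats purification, and Section VI presents our conclusions.

\section{Orbital molecules in a magnetic field}\label{sec:model}

In this section we state our assumptions and reduce the effect of a field pulse to a two-channel problem. We set $\hbar=1$. Consider one atom in $\ket{g}={}^1$S$_0$ and one in $\ket{e}={}^3$P$_0$, isolated from all others, with half-integer nuclear spin $I\geq3/2$ and $N=2I+1$. The orbital labels are conserved and can be used to distinguish the atoms. By SU($N$) symmetry the zero-field Hamiltonian has the form
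\begin{equation}
H_0=H_+\otimes P_++H_-\otimes P_- .
\end{equation}
Here $P_+$ and $P_-$ project on the antisymmetric and symmetric nuclear-spin states, whose scattering lengths are $a_+$ and $a_-$. The self-adjoint operators $H_\pm$ describe the motion. If the center of mass separates, as in free space or in a magic harmonic trap, they refer to the relative motion and the center-of-mass state is arbitrary.

We assume that the molecule is a nondegenerate eigenstate $\phi$ of $H_+$, whose energy we set to zero. We also assume that the rest of the spectrum of $H_+$, and all the spectrum of $H_-$, lie outside an interval $(-\Delta,\Delta)$. A continuum and deeper levels are both allowed. The molecular states are then $\phi\otimes\xi$, with $\xi$ in the antisymmetric spin space $\M$ of dimension $D=N(N-1)/2$. We define
\begin{equation}
\alpha=\bra{\phi}H_-^{-1}\ket{\phi},\qquad |\alpha|\leq1/\Delta .
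\end{equation}

The two orbitals have different gyromagnetic ratios $\gamma_g\neq\gamma_e$. With $\mathbf J=\mathbf I_g+\mathbf I_e$ and $\mathbf K=\mathbf I_g-\mathbf I_e$, the Hamiltonian in a field is
\begin{equation}\label{eq:H}
H_0+\bar\gamma\,\mathbf B(t)\cdot\mathbf J+\gamma'\,\mathbf B(t)\cdot\mathbf K ,
\end{equation}
where $\bar\gamma=(\gamma_g+\gamma_e)/2$ and $\gamma'=(\gamma_g-\gamma_e)/2$. Spin-independent shifts only add a global phase and are omitted. We call \textit{pulse} a field $\mathbf B(t)=b(t)\mathbf n$ along a fixed axis $\mathbf n$, and write $\mathcal A=\int b\,dt$ for its area.

The effect of a pulse on unpaired atoms is known exactly. For any system made only of $\ket{g}$ atoms, interacting or not, the zero-field Hamiltonian commutes with the total spin. A pulse therefore adds to the zero-field evolution a rotation of every spin by $\gamma_g\mathcal A$ about $\mathbf n$. This includes the $\ket{g}$--$\ket{g}$ pairs left by an incomplete association. The same holds for $\ket{e}$ atoms, with $\gamma_e$. In particular, a pulse of zero area has no effect on either.

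For the molecule, $J_n=\mathbf J\cdot\mathbf n$ commutes with the Hamiltonian (\ref{eq:H}), so the second term gives the rotation $e^{-i\bar\gamma\mathcal AJ_n}$. To treat the third term, quantize both spins along $\mathbf n$ and define, for $m>m'$,
\begin{equation}
\ket{m,m'}_\pm=\frac{\ket{m}_g\ket{m'}_e\mp\ket{m'}_g\ket{m}_e}{\sqrt2}.
\end{equation}
Then $K_n\ket{m,m'}_\pm=d\,\ket{m,m'}_\mp$, where $d=m-m'$. Each pair $(m,m')$ thus labels an invariant block, which after removal of the rotation evolves with
\begin{equation}\label{eq:block}
H+d\,f(t)Z,\quad
H=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\quad
Z=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
where $f=\gamma'b$. The molecule is $\psi_0=(\phi,0)$ in every block. The dependence on $B$ and $d$ only through their product is the known scaling of the OFR \cite{pagano,hofer}. In a weak static field the molecular level shifts by $-\alpha d^2f^2$, so $\alpha$ can be measured spectroscopically.

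We close with the values for $^{173}$Yb, for which $I=5/2$, $|\gamma_g|/2\pi\simeq207$ Hz/G and $|\gamma_g-\gamma_e|/2\pi\simeq110$ Hz/G. The scattering lengths are $a_+\simeq1894\,a_0$ \cite{source} and $a_-\simeq220\,a_0$ \cite{hofer}. In the free-space zero-range model \cite{zhang} with $d=1$, a bound state at energy $E$ below the mean threshold obeys
\begin{equation}
\left(\bar\kappa-a_+^{-1}\right)\left(\bar\kappa-a_-^{-1}\right)=(\kappa_1-\kappa_2)^2/4 .
\end{equation}
Here $\kappa_{1,2}=\sqrt{M(E\pm f)}$, $\bar\kappa$ is their mean and $M$ is the atomic mass. Expanding to order $f^2$ gives
\begin{equation}
\alpha=\frac{a_+-3a_-}{4\Delta\,(a_+-a_-)}\simeq\frac{0.18}{\Delta},
\end{equation}
with $\Delta=1/Ma_+^2\simeq2\pi\times5.8$ kHz.

A harmonic trap of frequency $\omega$ increases the gap. For a positive scattering length one relative level lies below $\omega/2$ and all others lie above $3\omega/2$ \cite{busch}. The lowest level of $H_-$ is near $-1/Ma_-^2\simeq-2\pi\times430$ kHz, far below the molecule, so $\Delta>\omega$. At the lattice depth of 30 recoil energies used in Ref.~\cite{source}, $\omega\simeq2\pi\times22$ kHz. We use $\Delta=2\pi\times20$ kHz for estimates.

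\section{Response of orbital molecules to a single pulse}\label{sec:pulse}

In this section we bound the phase and the leakage produced by a pulse, and use the bounds to construct a gate that acts only on molecules. Let $S[f]$ be the interaction-picture propagator of $H+f(t)Z$ from $t=-\infty$ to $+\infty$. It is given by the Dyson series in $f(t)Z(t)$, with $Z(t)=e^{iHt}Ze^{-iHt}$. Since $\|Z\|=1$, the series converges for every complex integrable $f$ and is analytic in $f$. Differentiating the norm of a solution, and using Duhamel's formula for real $f_1,f_2$, gives
\begin{align}
\|S[f]\|&\leq\exp\textstyle\int|\mathrm{Im}f|\,dt,\label{eq:norm}\\
\|S[f_1]-S[f_2]\|&\leq\textstyle\int|f_1-f_2|\,dt.\label{eq:duhamel}
\end{align}

The first bound concerns the phase. For a real integrable $f$ of bounded variation, and with $u=f/\Delta$,
\begin{multline}\label{eq:phase}
\big\|S[f]\psi_0-e^{i\alpha\int f^2dt}\psi_0\big\|\\
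\leq\int\left(|\dot u|+2|u\dot u|+2\Delta|u|^3+\Delta u^4\right)dt .
\end{multline}
If $f$ has jumps, the first two terms stand for the total variations of $u$ and $u^2$. By Eq.~(\ref{eq:duhamel}) it is enough to prove the bound for smooth $f$.

On the orthogonal complement of $\psi_0$, $H^{-1}$ has norm at most $1/\Delta$. The vector $Z\psi_0$ lies in this complement, so we can set $\psi_1=-H^{-1}Z\psi_0$. Since $\bra{\psi_0}Z\ket{\psi_1}=-\alpha$, the vector $Z\psi_1+\alpha\psi_0$ is the projection of $Z\psi_1$ on the complement, and we set $\psi_2=-H^{-1}(Z\psi_1+\alpha\psi_0)$. Then $\|\psi_j\|\leq\Delta^{-j}$. For the trial state
\begin{equation}
\Psi(t)=e^{i\varphi(t)}(\psi_0+f\psi_1+f^2\psi_2),\qquad\dot\varphi=\alpha f^2,
\end{equation}
direct substitution gives
\begin{multline}
e^{-i\varphi}(i\partial_t-H-fZ)\Psi=i\dot f\psi_1+2if\dot f\psi_2\\
-f^3(\alpha\psi_1+Z\psi_2)-\alpha f^4\psi_2 .
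\end{multline}
The exact evolution is unitary, so its distance from $\Psi$ is at most the time integral of the norm of this remainder. Since $f\to0$ at both ends, Eq.~(\ref{eq:phase}) follows.

The second bound concerns the probability $P=1-|\bra{\psi_0}S[f]\ket{\psi_0}|^2$ of leaving the molecular level. Let $f$ be real, and suppose that $s\mapsto f(\cdot-s)$ is an analytic family of integrable functions in a neighborhood of the strip $|\mathrm{Im}\,s|\leq\sigma$. Then
\begin{equation}\label{eq:leak}
P\leq2e^{2\eta-2\sigma\Delta},\qquad\eta=\int|\mathrm{Im}f(t+i\sigma)|\,dt .
\end{equation}
This is an explicit form of the exponential adiabatic theorem, and the use of complex time is classical \cite{adiabatic}.

To prove it, note that for real $s$ the Dyson series gives $e^{iHs}S[f]e^{-iHs}=S[f(\cdot-s)]$. Because $H\psi_0=0$,
\begin{equation}
e^{iHs}S[f]\psi_0=S[f(\cdot-s)]\psi_0 .
\end{equation}
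After projection on $|H|\leq\Lambda$ both sides are analytic in the strip, so they agree at $s=\mp i\sigma$. Using Eq.~(\ref{eq:norm}) and letting $\Lambda\to\infty$, we find $\|e^{\pm\sigma H}S[f]\psi_0\|\leq e^\eta$. The two signs give the same $\eta$ because $f$ is real on the real axis. The final state therefore has $\langle\cosh2\sigma H\rangle\leq e^{2\eta}$. It has weight $P$ on $|H|\geq\Delta$, so $P\cosh2\sigma\Delta\leq e^{2\eta}$, which implies Eq.~(\ref{eq:leak}).

We now assume $\alpha\neq0$ and choose the pulse
\begin{equation}\label{eq:pulse}
f(t)=a\,w(t/\tau),\qquad w(x)=\sinh x\;e^{-\cosh x},
\end{equation}
switched off outside $|t|\leq L=\tau\ln(2\Delta\tau)$. It is odd, so its area is exactly zero. Zero-area pulses are also used in superconducting gates \cite{rol}, and the envelope is borrowed from double-exponential quadrature \cite{mori}. We parametrize the amplitude $a>0$ by
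\begin{equation}
\chi=\alpha a^2\tau\int w^2dx,\qquad\pi\leq\chi\,\mathrm{sgn}\,\alpha\leq3\pi .
\end{equation}
Thus $a/\Delta=O((\Delta\tau)^{-1/2})$. In this and the next section, all constants depend only on $I$ and on $\alpha\Delta$.

Let $A_d=\bra{\psi_0}S[d\,f]\ket{\psi_0}$ be the amplitude for the untruncated pulse. Equation~(\ref{eq:phase}) gives $A_d=e^{i\chi d^2}+O((\Delta\tau)^{-1/2})$. For large $\tau$ we can therefore define a unitary $G^\tau_n(\chi)$ on $\M$, diagonal in the basis $\ket{m,m'}_+$ along $\mathbf n$, with entries $A_d/|A_d|$. It is continuous in $\chi$, and uniformly in $\chi$ and $\mathbf n$ it satisfies
\begin{equation}\label{eq:limit}
G^\tau_n(\chi)\xrightarrow[\tau\to\infty]{}e^{i\chi Q_n},\qquad Q_n=K_n^2\big|_\M .
\end{equation}

The true evolution is much closer to $G^\tau_n$ than this slow convergence suggests. Since $|w(x+iy)|\leq\cosh x\,e^{-\cos y\cosh x}$, we can apply Eq.~(\ref{eq:leak}) to $d\,f$ with $\sigma=\tau$ and $\eta=O(\sqrt{\Delta\tau})$. The distance between $S[d\,f]\psi_0$ and $(A_d/|A_d|)\psi_0$ is $\sqrt{2-2|A_d|}\leq\sqrt{2P}\leq2e^{\eta-\Delta\tau}$. By Eq.~(\ref{eq:duhamel}), the truncation adds at most $2da\tau e^{-\cosh(L/\tau)}\leq2da\tau e^{-\Delta\tau}$. The blocks are mutually orthogonal, so for large $\Delta\tau$ the propagator $\mathcal U$ of the truncated pulse obeys
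\begin{equation}\label{eq:gate}
\big\|\mathcal U(\phi\otimes\xi)-\phi\otimes G_n^\tau(\chi)\xi\big\|\leq e^{-\Delta\tau/2}
\end{equation}
for every unit vector $\xi\in\M$.

\section{Complete spin manipulation of orbital molecules}

In this section we prove that the pulses (\ref{eq:pulse}), applied along different axes, give complete control of the molecule.

\medskip
\noindent\textbf{Theorem 1.} \textit{Under the assumptions of Section \ref{sec:model}, let $\alpha\neq0$. There are an integer $k$, depending only on $I$, and constants $C,\epsilon_0>0$, depending only on $I$ and $\alpha\Delta$, with the following property. For every unitary $U$ on $\M$ and every $0<\epsilon<\epsilon_0$, there is a sequence of at most $k$ pulses, of total duration}
\begin{equation}\label{eq:time}
T\leq\frac C\Delta\ln\frac1\epsilon\,\ln\ln\frac1\epsilon ,
\end{equation}
\textit{whose propagator satisfies}
\begin{equation}
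\big\|\mathcal U(\phi\otimes\xi)-e^{i\vartheta}\phi\otimes U\xi\big\|\leq\epsilon
\end{equation}
\textit{for all unit vectors $\xi\in\M$, with a single phase $\vartheta$. Any system made only of $\ket{g}$ atoms, or only of $\ket{e}$ atoms, evolves during the sequence exactly as at zero field.}
\medskip

The last statement holds because every pulse has zero area. For the rest we proceed in three steps: we determine the Lie algebra of the limiting gates, write $U$ as a product of such gates, and correct the amplitudes for the finite value of $\tau$.

In the first step we show that the operators $iQ_n$, together with $i\openone$, generate the full Lie algebra $\mathfrak u(\M)$. It is known that rotations and one rank-two tensor control a single spin multiplet \cite{merkel}. Here no rotation is among the generators, and $\M$ consists of several multiplets $\mathcal H_J$, with $J=0,2,\dots,2I-1$.

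Let $\mathfrak g$ be the complex Lie algebra generated by the $Q_n$ and $\openone$. It is closed under adjoints and under conjugation by rotations, because its set of generators is. Linear combinations of the $Q_n$ give all the symmetrized products of components of $\mathbf K$. Hence $\mathfrak g$ contains $K_+^2$, where $K_+=K_x+iK_y$, and also
\begin{equation}
\mathbf J^2=4I(I+1)-\mathbf K^2 .
\end{equation}
The rank-two tensor component $K_+^2$ changes $J$ by $0$ or $\pm2$ within $\M$. Let $\Pi_J$ project on $\mathcal H_J$. The block $B_J=\Pi_{J+2}K_+^2\Pi_J$ satisfies
\begin{equation}
[\mathbf J^2,B_J]=(4J+6)B_J .
\end{equation}
These eigenvalues are positive and distinct, while the other blocks of $K_+^2$ have eigenvalues $\leq0$. A polynomial in the map $X\mapsto[\mathbf J^2,X]$ therefore extracts each $B_J$ from $K_+^2$, and $B_J\in\mathfrak g$.

Let $\ket{0}$ be the state with $J=0$, and set $\ket{v_J}=K_+^J\ket{0}$. We have $K_+=2I_{g,+}-J_+$, where the two terms commute and $J_+\ket{0}=0$. Thus
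\begin{equation}
\ket{v_J}=(2I_{g,+})^J\ket{0}.
\end{equation}
This vector is nonzero for $J\leq2I$, because $I_{g,+}^J\neq0$ and $\ket{0}$ has full Schmidt rank. It has $J_z=J$ and is annihilated by $J_+$, so it is a highest-weight vector of $\mathcal H_J$. It follows that $B_0=\ket{v_2}\bra{0}$ and, for $2\leq J\leq2I-3$,
\begin{equation}
\big[B_J,\ket{v_J}\bra{0}\big]=\ket{v_{J+2}}\bra{0}.
\end{equation}
By induction, $\mathfrak g$ contains $\ket{v_J}\bra{0}$ for every multiplet with $J\geq2$. Rotations and linear combinations give $\ket{v}\bra{0}$ for every $v\in\M$ orthogonal to $\ket{0}$. These operators, their adjoints and the commutators
\begin{equation}
\big[\ket{v}\bra{0},\ket{0}\bra{v'}\big]=\ket{v}\bra{v'}-\langle v'|v\rangle\ket{0}\bra{0}
\end{equation}
span all traceless operators on $\M$. So $\mathfrak g$ contains every operator, and the real algebra of which it is the complexification is $\mathfrak u(\M)$.

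The second step is a standard argument of control theory \cite{jurdjevic}, which we give in the form we need. We work in the compact connected group $\mathcal G$ of unitaries on $\M$ modulo phases. Call \textit{word} a finite product of gates $e^{i\chi Q_n}$ with real $\chi$. Words form a group. The span of the elements $W\,iQ_nW^{-1}$, with $W$ a word, is invariant under conjugation by words, and hence under commutation with every $iQ_n$. By the first step it is the whole Lie algebra of $\mathcal G$. We select from it a basis $Y_j=W_j\,iQ_{n_j}W_j^{-1}$, with $j=1,\dots,D^2-1$, and define
\begin{equation}
\Phi(x)=\prod_je^{x_jY_j}=\prod_jW_j\,e^{ix_jQ_{n_j}}W_j^{-1}.
\end{equation}
By the inverse function theorem, there is an $r\in(0,\pi)$ such that $\Phi$ maps the ball $|x|<2r$ diffeomorphically onto a neighborhood of the identity. Since $\mathcal G$ is compact and connected, a fixed finite power of this neighborhood covers $\mathcal G$. Every $U$ is therefore a word of bounded length.

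Consequently $F(x)=U\Phi(x)$ is a word of at most $k$ gates, with $k$ depending only on $I$, and $F(0)=U$. The eigenvalues $d^2$ of $Q_n$ are integers, so each angle matters only modulo $2\pi$. We place the fixed angles in the range allowed in Section \ref{sec:pulse}, and write the variable ones as $2\pi\,\mathrm{sgn}\,\alpha+x_j$. For $|x|\leq r$ these lie in the same range.

In the third step we replace each gate of $F(x)$ by the corresponding $G^\tau_n(\chi)$, and call the product $F^\tau(x)$. It is continuous in $x$. By Eq.~(\ref{eq:limit}), $U^{-1}F^\tau(x)$ tends to $\Phi(x)$ as $\tau\to\infty$, uniformly in $U$ and in $|x|\leq r$. For $\Delta\tau$ above a threshold independent of $U$, the map
\begin{equation}
h(x)=\Phi^{-1}\big(U^{-1}F^\tau(x)\big)
\end{equation}
is therefore defined and continuous on the ball $|x|\leq r$, and satisfies $|x-h(x)|\leq r$ there. The map $x\mapsto x-h(x)$ sends the ball into itself, so it has a fixed point $x^*$ by Brouwer's theorem. There $h(x^*)=0$, which means $F^\tau(x^*)=U$ up to a phase. Topological arguments of this kind are also used to obtain exact control of finite-dimensional projections \cite{caponigro}.

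With the amplitudes fixed by $x^*$, only the errors (\ref{eq:gate}) remain. By unitarity their sum, at most $ke^{-\Delta\tau/2}$, bounds the total error. We choose $\Delta\tau=2\ln(k/\epsilon)$, which exceeds all the above thresholds when $\epsilon$ is small enough. The duration is at most $2k\tau\ln(2\Delta\tau)$, which gives Eq.~(\ref{eq:time}) and completes the proof.

For $^{173}$Yb the theorem provides all of SU(15), and for a $^{87}$Sr molecule satisfying the assumptions it provides SU(45). Applying the same SU($N$) rotation to both atoms would not be enough, since that preserves the Schmidt rank of $\xi$. A single slow pulse already changes this rank. For $\chi=\pi/2$ modulo $2\pi$, the identity $e^{i\pi J_n}=-(-1)^d$ gives
\begin{equation}
e^{i\chi Q_n}=\frac{1+i}2-\frac{1-i}2\,e^{i\pi J_n}.
\end{equation}
With $\mathbf n$ along $x$, this turns $\ket{\frac52,\frac32}_+$ into an equal superposition of itself and $\ket{-\frac32,-\frac52}_+$.

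Theorem 1 fixes how the time scales with the accuracy, but we have not evaluated $k$ or $C$. A generic gate on fifteen levels has 224 parameters, and a pulse of given $\tau$ has three, so such a gate needs at least 75 pulses. The amplitudes must also be calibrated for the given trap. We therefore do not claim that a generic gate fits within the measured molecular lifetime. The pulse of the next section has neither drawback.

\section{Purification of the molecular sample}

In this section we show how to move the molecules and the unpaired atoms to disjoint sets of spin states, so that spin-selective light can remove the atoms. For the $m=\pm5/2$ mixture of Ref.~\cite{source} this follows from Theorem 1. One transfers the molecules from $\ket{\frac52,-\frac52}_+$ to $\ket{\frac12,-\frac12}_+$, while the atoms stay in the stretched states that can be removed selectively.

A single pulse is enough if the gas is prepared in $m=5/2$ and $m=3/2$ along $z$. We suppose that molecules have been associated in the lattice and that the field has been lowered adiabatically to zero, leaving them in $\xi_0=\ket{\frac52,\frac32}_+$. The idea is that a molecule precesses at the mean of the two atomic rates. A full turn of $\ket{e}$ relative to $\ket{g}$ is then a half turn of the molecule relative to either atom.

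\medskip
\noindent\textbf{Theorem 2.} \textit{Under the assumptions of Section \ref{sec:model}, let $I=5/2$ and apply a constant field $b$ along $x$ for a time $T\geq500/\Delta$, with}
\begin{equation}\label{eq:area}
bT=\frac{2\pi}{|\gamma_g-\gamma_e|}.
\end{equation}
\textit{Let $z'$ be the axis obtained by rotating $z$ about $x$ by $\gamma_gbT$. Unpaired $\ket{g}$ or $\ket{e}$ atoms with projection $m$ along $z$ end with exactly the same projection along $z'$. A molecule in $\phi\otimes\xi_0$ ends in $\phi\otimes\ket{-\frac32,-\frac52}_+$, quantized along $z'$, with probability at least $1-\epsilon^2$, where}
\begin{equation}\label{eq:eps}
\epsilon=\frac{77}{\Delta T}.
\end{equation}

To prove this, let $R=e^{-i\gamma_gbTI_x}$ be the rotation of a $\ket{g}$ atom, which carries $z$ to $z'$. Equation~(\ref{eq:area}) means $\gamma'bT=\pm\pi$. An $\ket{e}$ atom is then rotated by $Re^{\pm2\pi iI_x}=-R$, which proves the statement on unpaired atoms. The rotation of the molecule is
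\begin{equation}
e^{-i\bar\gamma bTJ_x}=(R\otimes R)\,e^{\pm i\pi J_x},
\end{equation}
and it maps $\xi_0$ to the stated target up to a phase. It remains to show that the block evolution (\ref{eq:block}) nearly preserves $\phi\otimes\xi_0$.

We first need the distribution of $d$ along $x$. The state $\ket{\frac52}_z$ has amplitudes $c_m$ on $\ket{m}_x$, with $|c_m|^2=\binom{5}{5/2+m}/32$, and $\ket{\frac32}_z=(2/\sqrt5)I_x\ket{\frac52}_z$. The weight of $\ket{m,m'}_+$ in $\xi_0$ is therefore $\frac45d^2|c_mc_{m'}|^2$. Summing at fixed $d$ with Vandermonde's identity gives
\begin{equation}
p_d=\frac{d^2}{1280}\binom{10}{5+d}.
\end{equation}
For $d=1,\dots,5$ the values of $1280\,p_d$ are 210, 480, 405, 160 and 25. Hence $\langle d^2\rangle=7$, $\langle d^4\rangle=76$, and the variance of $d^2$ is 27.

In block $d$ the function $|u|$ of Eq.~(\ref{eq:phase}) is a rectangle of height $y=\pi d/\Delta T\leq\pi/100$. The block therefore acquires the phase $e^{i\chi d^2}$, with $\chi=\pi^2\alpha/T$, up to an error
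\begin{equation}
r_d\leq2y+(2+2\pi d)y^2+\pi d\,y^3\leq3.07\,y .
\end{equation}
The blocks are orthogonal, so these errors contribute at most $(\sum_dp_dr_d^2)^{1/2}\leq3.07\pi\sqrt7/\Delta T$. The spread of the phases contributes
\begin{equation}
\big\|(e^{i\chi Q_x}-e^{7i\chi})\xi_0\big\|\leq\sqrt{27}\,|\chi|\leq\frac{\sqrt{27}\,\pi^2}{\Delta T}.
\end{equation}
Since $3.07\pi\sqrt7+\sqrt{27}\,\pi^2<77$, the final state is within a distance $\epsilon$ of a multiple of the target. Its weight orthogonal to the target is then at most $\epsilon^2$, as claimed.

The pulse depends only on the gyromagnetic ratios. The same pulse thus works on every site of an inhomogeneous lattice, provided $\Delta$ is a lower bound on the gaps. For $^{173}$Yb, Eq.~(\ref{eq:area}) gives $bT\simeq9.1$ G\,ms. With $T=10$ ms and $\Delta=2\pi\times20$ kHz we have $b\simeq0.91$ G, $\Delta T\simeq1257$ and
\begin{equation}
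\epsilon^2<3.8\times10^{-3}.
\end{equation}
The isolated-molecule lifetime of 350 ms, measured in a shallower lattice \cite{source}, would add a loss of about $3\%$ over this time.

After the pulse the field is raised along $z'$, which conserves the pair of spin labels. The unpaired $\ket{g}$ atoms are then removed with $\sigma^+$ light resonant with $m=3/2\to5/2$ and $m=5/2\to7/2$ on the $^1$S$_0\to{}^3$P$_1(F=7/2)$ line. This light cannot pump them to negative $m$. Both channels of the molecule contain only negative $m$, and their nearest transition is three excited-state Zeeman intervals away. At 150 G this is about 270 MHz, compared with a linewidth of 180 kHz.

If we treat this last stage as an ideal spin filter, all the unpaired $\ket{g}$ atoms and the unconverted pairs are removed. Starting from $N_m$ molecules, at most $N_m$ sites remain occupied, and on average at least $(1-\epsilon^2)N_m$ of them hold the target molecule. The molecular fraction therefore exceeds $99.6\%$ in this model, however large the initial excess of atoms, against roughly $10\%$ in the samples of Ref.~\cite{source}. Any stray $\ket{e}$ atoms also end at positive $m$, but would need a filter of their own. The purified molecules have the spin composition $m=-5/2,-3/2$, for which the OFR has been observed \cite{hofer}.

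Imperfections of the field can be bounded in the same way as in Eq.~(\ref{eq:duhamel}). A field error $\delta\mathbf B(t)$ changes the state of an atom or molecule by at most $(|\gamma_g|+|\gamma_e|)I\int|\delta\mathbf B|\,dt$ in norm. This is below $10^{-2}$ for 0.1 mG over 10 ms. Since the atoms outnumber the molecules, field control below the milligauss level would be needed to approach the purity quoted above.

\section{Conclusions}

We have proved that a uniform magnetic field gives complete coherent control of the nuclear-spin states of an orbital Feshbach molecule, although on a single atom it can only produce rotations. The control can be made exactly invisible to unpaired atoms, and its error, including dissociation, falls almost exponentially with the duration. For $^{173}$Yb this extends the two-state Raman manipulation of Ref.~\cite{source} to all of SU(15), with no light acting on the spin. We have also given a single pulse, independent of the binding energy, that separates molecules from atoms in spin space with an explicit error bound. It provides a theoretical solution to the purification problem raised in that work.

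These results hold for isolated molecules with exact SU($N$) symmetry and neglect tunneling and inelastic decay. They await experimental test. They also do not predict the lifetime of a purified gas once it is released from the lattice. At low field the molecules contain $\ket{e}$ atoms in two spin states, so inelastic $\ket{e}$--$\ket{e}$ collisions remain possible. A pure sample would allow this and the other molecule--molecule processes to be measured directly, which is a necessary step toward the BEC--BCS crossover at an orbital Feshbach resonance.

\end{document}
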